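\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[colorlinks]{hyperref}
\newcommand{\true}{u^{\dag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newtheorem{thm}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{An Elementary Error Analysis Of Filters\\For Statistical Linear Inverse Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Kalman filter and 3DVAR become regularization methods when they are run on an artificial dynamical system built from an ill-posed linear equation. Iglesias, Lin, Lu and Stuart bounded their mean squared error without assuming that the prior covariance commutes with the forward problem. Their proof compares two Hilbert scales by means of the Heinz inequality and duality.

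We give a short proof that needs no such comparison. The posterior covariance is dominated by an explicit diagonal operator, because inversion reverses the order of positive operators. The trace of this diagonal operator bounds the variance. The same operator bounds the bias, over the whole range of smoothness at once, after the initial error is cut at a single frequency. For 3DVAR the argument also removes a logarithmic factor and a restriction on the regularization parameters.
\end{abstract}

\section{Introduction}

Filters designed to track a moving state are often used to recover a static one. The unknown is treated as the state of a system with trivial dynamics, the data are assimilated one step at a time, and the filter mean serves as the reconstruction \cite{ILS}. For linear problems, Iglesias, Lin, Lu and Stuart \cite{ILLS} established convergence rates for this procedure. Our purpose is to give a simpler, self-contained proof of their results.

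Let $A:X\to Y$ be a compact operator between real separable Hilbert spaces. We wish to find $\true\in X$ from observations
\begin{equation}\label{eq:base}
y=A\true+\eta,\qquad \eta\sim\N(0,\gamma^2I).
\end{equation}
In {\bf Data Model 1} we are given independent observations $y_1,y_2,\dots$ of this form. In {\bf Data Model 2} there is one observation $y$, and we put $y_n=y$ for all $n$. In both cases a filter is applied to the system
\begin{equation}\label{eq:dynamic}
u_n=u_{n-1},\qquad y_n=Au_n+\eta_n,
\end{equation}
with a prior covariance proportional to a fixed operator $\Sigma$.

The difficulty is that $\Sigma$ and $A^*A$ need not commute. The smoothness of $\true$ is measured by powers of $\Sigma$, whereas the filters act through functions of $B^*B$, where $B=A\Sigma^{1/2}$. The established remedy goes back to Natterer \cite{Nat}; see \cite[Section 8.4]{EHN}. One uses the Heinz inequality and duality to compare fractional powers of the two operators, identifies their ranges, rewrites the smoothness assumption in terms of $B^*B$, and then estimates the filter functions. This is the route of \cite{ILLS}, and of the analysis of iterate averaging by Jones and Simpson \cite{JS}. Math\'e \cite{Mat} treats more general smoothness by operator interpolation, with separate arguments for low and regular smoothness. Lu, Niu and Werner \cite{LNW} study continuous time, with a commuting prior. For the Tikhonov-Phillips functional with deterministic noise there are also variational proofs, based on interpolation inequalities in a single scale. In the notation of Section \ref{se:assumptions}, Egger and Hofmann \cite{EH} cover the range $1\le s\le a+2$, and Hofmann and Math\'e \cite{HM} treat $s<1$ with the help of auxiliary elements.

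The proof given here has two steps. First, we bound the posterior covariance by an operator that is diagonal in the eigenbasis of $\Sigma$ (Lemma \ref{lem:major}). Second, we cut the initial error at one eigenvalue of $\Sigma$ and estimate the two pieces with this bound (Lemma \ref{lem:split}). No fractional power of $B^*B$ appears, there is no case distinction in $s$, and no result from regularization theory is invoked.

The ingredients have precedents. Splitting the solution into a smooth part and a small remainder is the idea behind approximate source conditions \cite{HDK} and $K$-functional arguments \cite{And}, and it is common in work on oversmoothing penalties \cite{HM,MH}. That the variance of the posterior mean is at most the posterior spread is known \cite{AM,KVZ}. Our variance bound for 3DVAR uses the classical Joseph form of the covariance update. The contribution here is to combine the splitting with the diagonal bound, which makes the comparison of scales unnecessary.

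Section \ref{se:filters} defines the filters. Section \ref{se:assumptions} contains the assumptions, a closed formula for the Kalman mean and the two lemmas just described. Sections \ref{se:Kalman} and \ref{se:3DVAR} treat the Kalman filter and 3DVAR, and the lemmas are proved in the Appendix. Theorems 1--8 are numbered as in the arXiv version of \cite{ILLS}. The main result, Theorem \ref{thm:1}, needs only Section \ref{se:properties} and the first parts of Lemmas \ref{lem:Kbias} and \ref{lem:Kvar}.

\section{Filters For The Artificial System}\label{se:filters}

\subsection{The Algorithms}

Fix $\alpha>0$ and a deterministic $m_0\in X$, and let $C_0=\frac{\gamma^2}{\alpha}\Sigma$. The Kalman filter for \eqref{eq:dynamic} is the recursion \cite{LSZ}
\begin{subequations}\label{eq:Kalman}
\begin{align}
K_n&=C_{n-1}A^*(AC_{n-1}A^*+\gamma^2I)^{-1},\\
m_n&=m_{n-1}+K_n(y_n-Am_{n-1}),\\
C_n&=(I-K_nA)C_{n-1}.
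\end{align}
\end{subequations}
Given instead positive numbers $\alpha_1,\alpha_2,\dots$, put $\zeta_0=m_0$ and
\begin{subequations}\label{eq:3DVAR}
\begin{align}
\K_n&=\Sigma A^*(A\Sigma A^*+\alpha_nI)^{-1},\\
\zeta_n&=\zeta_{n-1}+\K_n(y_n-A\zeta_{n-1}).
\end{align}
\end{subequations}
Classical 3DVAR is the case $\alpha_n\equiv\alpha$.

\subsection{The Mean Squared Error}

White noise does not take values in $Y$, but every operator that we apply to it is Hilbert-Schmidt. For such an operator $G:Y\to X$, the vector $G\eta$ is a centred Gaussian element of $X$ with covariance $\gamma^2GG^*$. Hence, for deterministic $b\in X$,
\begin{equation}\label{eq:bv}
\E\|b+G\eta\|^2=\|b\|^2+\gamma^2\tr(GG^*).
\end{equation}
For operators on $X$, the notation $M\le M'$ means that both are bounded and self-adjoint and that $\langle Mx,x\rangle\le\langle M'x,x\rangle$ for all $x$.

\section{Assumptions and Basic Estimates}\label{se:assumptions}

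\subsection{Assumptions}

We work under either of the two sets of hypotheses in \cite{ILLS}.

\begin{assumption}\label{as:1}\
\begin{description}
\item[(i)] $\Sigma$ is self-adjoint and trace class, with an orthonormal eigenbasis $\{e_i\}$ and eigenvalues $\lambda_i>0$.
\item[(ii)] There are $a>0$ and $c\ge1$ such that
\begin{equation}\label{eq:link}
c^{-1}\|\Sigma^{a/2}x\|\le\|Ax\|\le c\|\Sigma^{a/2}x\|,\qquad x\in X.
\end{equation}
\item[(iii)] $\rho:=\|\Sigma^{-s/2}(m_0-\true)\|<\infty$ for some $0\le s\le a+2$.
\end{description}
\end{assumption}

\begin{assumption}\label{as:2}
$\Sigma$ and $A^*A$ have a common orthonormal eigenbasis $\{e_i\}$, with eigenvalues $\lambda_i$ and $\kappa_i^2$ such that
\[
\lambda_i=i^{-1-2\epsilon},\qquad c^{-1}i^{-p}\le\kappa_i\le c\,i^{-p},
\]
where $\epsilon,p>0$ and $c\ge1$. Moreover $m_0=0$ and $\rho^2:=\sum_i i^{2\beta}\langle\true,e_i\rangle^2<\infty$ for some $\beta\ge0$. We write $\omega=1+2\epsilon+2p$.
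\end{assumption}

Assumption \ref{as:2} implies items (i) and (ii) with $a=2p/(1+2\epsilon)$. Unless stated otherwise, $C$ denotes a constant that depends only on $c$, $\rho$ and the exponents in the assumptions. In particular it does not depend on $n$, $\alpha$ or $\gamma$.

\subsection{Properties of the Filters}\label{se:properties}

Recall that $B=A\Sigma^{1/2}$. For $t>0$ define
\[
\Gamma_t=\Sigma^{1/2}(tI+B^*B)^{-1}\Sigma^{1/2},\qquad
G_t=\Gamma_tA^*=\Sigma^{1/2}(tI+B^*B)^{-1}B^*.
\]
The scalar relations $1-\frac{\mu}{t+\mu}=\frac{t}{t+\mu}$ and $\frac{\mu}{(t+\mu)^2}\le\frac1{t+\mu}$ for $\mu\ge0$, applied to $B^*B$, give
\begin{equation}\label{eq:two}
(I-G_tA)\Sigma=t\Gamma_t,\qquad G_tG_t^*\le\Gamma_t.
\end{equation}

We next derive the well-known closed form of the Kalman mean. Let $R_n=\Sigma^{1/2}(\alpha I+nB^*B)^{-1}\Sigma^{1/2}$, so that $C_0=\gamma^2R_0$. The resolvent identity reads
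\[
R_{n-1}=R_n+R_nA^*AR_{n-1},
\]
and therefore $R_{n-1}A^*=R_nA^*(I+AR_{n-1}A^*)$. If $C_{n-1}=\gamma^2R_{n-1}$, it follows that $K_n=R_nA^*$ and $(I-K_nA)R_{n-1}=R_n$, whence $C_n=\gamma^2R_n$. These formulae thus hold for all $n\ge1$. Induction in
\[
m_n-m_0=(I-K_nA)(m_{n-1}-m_0)+K_n(y_n-Am_0)
\]
now gives $m_n-m_0=R_nA^*\sum_{j\le n}(y_j-Am_0)$. Since $nR_n=\Gamma_{\alpha/n}$, we obtain
\begin{equation}\label{eq:error}
m_n-\true=\underbrace{(I-G_tA)(m_0-\true)}_{J_1}+\underbrace{G_t\bar\eta_n}_{J_2},
\qquad t=\frac{\alpha}{n},
\end{equation}
where $\bar\eta_n=\frac1n\sum_{j\le n}\eta_j$. This average has covariance $\frac{\gamma^2}{n}I$ in Data Model 1 and $\gamma^2I$ in Data Model 2.

Both terms in \eqref{eq:error} will be controlled by the diagonal operator
\begin{equation}\label{eq:D}
D_te_i=\min\Big\{\frac{\lambda_i}{t},\ \frac{c^2}{\lambda_i^{a}}\Big\}\,e_i .
\end{equation}

\begin{lem}[Diagonal bound]\label{lem:major}
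Under Assumption \ref{as:1} (i), (ii) we have $\Gamma_t\le D_t$ for all $t>0$.
\end{lem}

\begin{lem}[Splitting]\label{lem:split}
Let Assumption \ref{as:1} hold, let $t>0$, and let $G:Y\to X$ be a bounded operator such that
\begin{equation}\label{eq:hyp}
0\le(I-GA)\Sigma\le tD_t,\qquad GG^*\le2D_t.
\end{equation}
Then $\|(I-GA)(m_0-\true)\|^2\le16c^4\rho^2\,t^{\frac{s}{a+1}}$.
\end{lem}

\section{Error Analysis of the Kalman Filter}\label{se:Kalman}

\subsection{Independent Observations}

\begin{thm}\label{thm:1}
Under Assumption \ref{as:1} and Data Model 1, the Kalman filter \eqref{eq:Kalman} satisfies, for all $n\ge1$ and $\alpha>0$,
\[
\E\|m_n-\true\|^2\le C\Big(\frac\alpha n\Big)^{\frac{s}{a+1}}+\frac{\gamma^2}{\alpha}\tr\Sigma,
\qquad C=16c^4\rho^2.
\]
For $\alpha=N^{\frac{s}{s+a+1}}$ this gives $\E\|m_N-\true\|^2\le(C+\gamma^2\tr\Sigma)N^{-\frac{s}{s+a+1}}$.
\end{thm}

\begin{thm}\label{thm:2}
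Under Assumption \ref{as:2} with $\beta\le\omega$, and Data Model 1,
\[
\E\|m_n-\true\|^2\le C\Big(\frac\alpha n\Big)^{\frac{2\beta}{\omega}}
+C\gamma^2n^{-\frac{2\epsilon}{\omega}}\alpha^{-\frac{1+2p}{\omega}}.
\]
For $\alpha=N^{\frac{2(\beta-\epsilon)}{1+2\beta+2p}}$ this gives $\E\|m_N-\true\|^2\le C(1+\gamma^2)N^{-\frac{2\beta}{1+2\beta+2p}}$.
\end{thm}

\begin{remark}\label{rem:K}
The last rate is the known minimax rate for this problem; see \cite{KVZ}. Theorem \ref{thm:2} differs from the statement printed in \cite{ILLS} in two respects, both of which are necessary.
\begin{itemize}
\item No upper bound on $\beta$ is printed there, although the proof uses $s\le a+2$, that is, $\beta\le1+2\epsilon+p$. Our larger range $\beta\le\omega$, which is the one quoted in \cite{JS}, cannot be extended. Indeed $\true=e_1$ is admissible for every $\beta$, and its squared bias $t^2/(t+\kappa_1^2)^2$ is not $O(t^{2\beta/\omega})$ as $t=\alpha/n\to0$ if $\beta>\omega$.
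\item The variance term is printed there without a constant, although it is derived only up to one. For $t=\kappa_1^2$ the first mode alone has variance $\gamma^2/(4\alpha)$. This exceeds the printed term $\gamma^2t^{2\epsilon/\omega}/\alpha$ when $\kappa_1$ is small.
\end{itemize}
Both comments also apply to Theorem \ref{thm:4}.\hfill$\diamondsuit$
\end{remark}

By \eqref{eq:bv} and \eqref{eq:error}, the mean squared error equals $\|J_1\|^2+\E\|J_2\|^2$. The two theorems follow by adding the bounds of the next two lemmas, with $t=\alpha/n$, and substituting the stated values of $\alpha$.

\begin{lem}[Bias for the Kalman filter]\label{lem:Kbias}
Under Assumption \ref{as:1} we have $\|J_1\|^2\le16c^4\rho^2t^{\frac{s}{a+1}}$. Under Assumption \ref{as:2} with $\beta\le\omega$ we have $\|J_1\|^2\le Ct^{\frac{2\beta}{\omega}}$.
\end{lem}

\begin{lem}[Variance for the Kalman filter]\label{lem:Kvar}
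Let $\delta^2=\gamma^2/n$ in Data Model 1 and $\delta^2=\gamma^2$ in Data Model 2. Under either assumption,
\[
\E\|J_2\|^2\le\delta^2\tr D_t\le\frac{\delta^2}{t}\tr\Sigma .
\]
Under Assumption \ref{as:2} we also have $\tr D_t\le Ct^{-\frac{1+2p}{\omega}}$ for all $t>0$.
\end{lem}

\subsection{A Single Observation}

The same two lemmas, now with $\delta=\gamma$, prove the following results.

\begin{thm}\label{thm:3}
Under Assumption \ref{as:1} and Data Model 2,
\[
\E\|m_n-\true\|^2\le C\Big(\frac\alpha n\Big)^{\frac{s}{a+1}}+\frac{n\gamma^2}{\alpha}\tr\Sigma .
\]
If $\alpha=1$ and $\gamma^2=N^{-\frac{a+s+1}{a+1}}$, then $\E\|m_N-\true\|^2\le(C+\tr\Sigma)N^{-\frac{s}{a+1}}$.
\end{thm}

\begin{thm}\label{thm:4}
Under Assumption \ref{as:2} with $\beta\le\omega$, and Data Model 2,
\[
\E\|m_n-\true\|^2\le C\Big(\frac\alpha n\Big)^{\frac{2\beta}{\omega}}+C\gamma^2\Big(\frac n\alpha\Big)^{\frac{1+2p}{\omega}}.
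\]
If $\alpha=1$ and $\gamma^2=N^{-\frac{1+2\beta+2p}{\omega}}$, then $\E\|m_N-\true\|^2\le CN^{-\frac{2\beta}{\omega}}$.
\end{thm}

\section{Error Analysis of 3DVAR}\label{se:3DVAR}

\subsection{Constant Parameter}

In this subsection $\zeta_n$ is given by \eqref{eq:3DVAR} with $\alpha_n\equiv\alpha$.

\begin{thm}\label{thm:5}
Under Assumption \ref{as:1} and Data Model 1,
\[
\E\|\zeta_n-\true\|^2\le C\Big(\frac\alpha n\Big)^{\frac{s}{a+1}}+\frac{\gamma^2}{\alpha}\tr\Sigma .
\]
For $\alpha=N^{\frac{s}{s+a+1}}$ this gives $\E\|\zeta_N-\true\|^2\le(C+\gamma^2\tr\Sigma)N^{-\frac{s}{s+a+1}}$.
\end{thm}

\begin{thm}\label{thm:6}
Under Assumption \ref{as:2} and Data Model 1,
\[
\E\|\zeta_n-\true\|^2\le C\Big(\frac\alpha n\Big)^{\frac{2\beta}{\omega}}
+C\gamma^2\min\big\{\alpha^{-\frac{1+2p}{\omega}},\alpha^{-1}\big\}.
\]
For the finitely many $n<\beta/\omega$, the constant also depends on a positive lower bound for $\alpha$. For $\alpha=N^{\frac{2\beta}{\omega+2\beta}}$ we get $\E\|\zeta_N-\true\|^2\le C(1+\gamma^2)N^{-\frac{2\beta}{\omega+2\beta}}$.
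\end{thm}

\begin{thm}\label{thm:7}
Under Assumption \ref{as:1} and Data Model 2,
\[
\E\|\zeta_n-\true\|^2\le C\Big(\frac\alpha n\Big)^{\frac{s}{a+1}}+\frac{n\gamma^2}{\alpha}\tr\Sigma .
\]
If $\alpha=1$ and $\gamma^2=N^{-\frac{a+s+1}{a+1}}$, then $\E\|\zeta_N-\true\|^2\le(C+\tr\Sigma)N^{-\frac{s}{a+1}}$.
\end{thm}

\begin{remark}
In \cite{ILLS}, and in the account given in \cite{JS}, the variance in Theorem \ref{thm:5} carries a factor $\ln n$, and the rates in Theorems \ref{thm:5} and \ref{thm:6} carry a factor $\ln N$. Without these factors, Theorems \ref{thm:1} and \ref{thm:5} give the same bound for the two filters.\hfill$\diamondsuit$
\end{remark}

\subsection{Variable Parameter}

Now let $\alpha_1,\alpha_2,\dots$ be arbitrary positive numbers, and put
\[
\sigma_n=\sum_{j=1}^n\frac1{\alpha_j},\qquad \alpha_*=\min_{j\le n}\alpha_j .
\]

\begin{thm}\label{thm:8}
Under Assumption \ref{as:1} and Data Model 1,
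\[
\E\|\zeta_n-\true\|^2\le C\sigma_n^{-\frac{s}{a+1}}+\frac{\gamma^2}{\alpha_*}\tr\Sigma
\le C\sigma_n^{-\frac{s}{a+1}}+\gamma^2\sigma_n\tr\Sigma .
\]
For $\alpha_j=\alpha q^{j-1}$ with $0<q<1$, the error is therefore at most
\[
C(\alpha q^{n-1})^{\frac{s}{a+1}}+\gamma^2\alpha^{-1}q^{1-n}\tr\Sigma .
\]
\end{thm}

The condition $1/\alpha_n\le\tilde c\,\sigma_{n-1}$, which \cite{ILLS} takes from \cite{HG}, is not needed.

Write $I_1=\E\zeta_n-\true$ and $I_2=\zeta_n-\E\zeta_n$, so that the mean squared error is $\|I_1\|^2+\E\|I_2\|^2$. Theorems \ref{thm:5}--\ref{thm:8} follow by adding the bounds below. Note that $\sigma_n\ge1/\alpha_*$, and that $\sigma_n=n/\alpha$ when the parameter is constant.

\begin{lem}[Bias for 3DVAR]\label{lem:3bias}
Under Assumption \ref{as:1} we have $\|I_1\|^2\le16c^4\rho^2\sigma_n^{-\frac{s}{a+1}}$. Under Assumption \ref{as:2} with $\alpha_j\equiv\alpha$ we have $\|I_1\|^2\le C(\alpha/n)^{\frac{2\beta}{\omega}}$, with $C$ as in Theorem \ref{thm:6}.
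\end{lem}

\begin{lem}[Variance for 3DVAR]\label{lem:3var}
Under either assumption, $\E\|I_2\|^2$ is at most $\frac{\gamma^2}{\alpha_*}\tr\Sigma$ in Data Model 1 and at most $\gamma^2\sigma_n\tr\Sigma$ in Data Model 2. Under Assumption \ref{as:2} and Data Model 1, with $\alpha_j\equiv\alpha$, it is also at most $C\gamma^2\alpha^{-\frac{1+2p}{\omega}}$.
\end{lem}

\section{Conclusions}

\begin{itemize}
\item The error bounds of \cite{ILLS} follow from the inequality $\Gamma_t\le D_t$ and one splitting of the initial error. The Heinz inequality and the identification of ranges can be dispensed with.
\item A filter enters the bias estimate only through the two inequalities \eqref{eq:hyp}. One lemma therefore serves the Kalman filter and both forms of 3DVAR.
\item With independent observations, the variance of classical 3DVAR is bounded uniformly in the number of steps, whether or not the operators commute.
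\end{itemize}

\begin{thebibliography}{99}
\bibitem{AM} S. Agapiou and P. Math\'e, \emph{Preconditioning the prior to overcome saturation in Bayesian inverse problems}, arXiv:1409.6496.
\bibitem{And} R. Andreev, \emph{Tikhonov and Landweber convergence rates: characterization by interpolation spaces}, arXiv:1503.05742.
\bibitem{EH} H. Egger and B. Hofmann, \emph{Tikhonov regularization in Hilbert scales under conditional stability assumptions}, arXiv:1807.05807.
\bibitem{EHN} H. W. Engl, M. Hanke and A. Neubauer, \emph{Regularization of Inverse Problems}, Kluwer, 1996.
\bibitem{HG} M. Hanke and C. W. Groetsch, \emph{Nonstationary iterated Tikhonov regularization}, J. Optim. Theory Appl. 98 (1998), 37--53.
\bibitem{HDK} B. Hofmann, D. D\"uvelmeyer and K. Krumbiegel, \emph{Approximate source conditions in Tikhonov regularization -- new analytical results and some numerical studies}, Math. Model. Anal. 11 (2006).
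\bibitem{HM} B. Hofmann and P. Math\'e, \emph{Tikhonov regularization with oversmoothing penalty for non-linear ill-posed problems in Hilbert scales}, arXiv:1705.03289.
\bibitem{ILS} M. A. Iglesias, K. J. H. Law and A. M. Stuart, \emph{Ensemble Kalman methods for inverse problems}, Inverse Problems 29 (2013), 045001.
\bibitem{ILLS} M. A. Iglesias, K. Lin, S. Lu and A. M. Stuart, \emph{Filter based methods for statistical linear inverse problems}, Commun. Math. Sci. 15 (2017); arXiv:1512.01955.
\bibitem{JS} F. G. Jones and G. Simpson, \emph{Iterate averaging, the Kalman filter, and 3DVAR for linear inverse problems}, arXiv:2110.03045.
\bibitem{KVZ} B. T. Knapik, A. W. van der Vaart and J. H. van Zanten, \emph{Bayesian inverse problems with Gaussian priors}, Ann. Statist. 39 (2011), 2626--2657.
\bibitem{LSZ} K. J. H. Law, A. M. Stuart and K. C. Zygalakis, \emph{Data Assimilation: A Mathematical Introduction}, Springer, 2015.
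\bibitem{LNW} S. Lu, P. Niu and F. Werner, \emph{On the asymptotical regularization for linear inverse problems in presence of white noise}, arXiv:2004.04451.
\bibitem{Mat} P. Math\'e, \emph{Bayesian inverse problems with non-commuting operators}, arXiv:1801.09540.
\bibitem{MH} P. Miller and T. Hohage, \emph{Convergence rates for oversmoothing Banach space regularization}, arXiv:2203.02339.
\bibitem{Nat} F. Natterer, \emph{Error bounds for Tikhonov regularization in Hilbert scales}, Applicable Anal. 18 (1984), 29--37.
\end{thebibliography}

\appendix
\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:major}]
By \eqref{eq:link}, $tI+B^*B\ge tI+c^{-2}\Sigma^{a+1}$. Inversion reverses this inequality, because $\langle M^{-1}z,z\rangle=\max_w\{2\langle z,w\rangle-\langle Mw,w\rangle\}$ for every $M\ge tI$. Hence
\[
\Gamma_t\le\Sigma\,(tI+c^{-2}\Sigma^{a+1})^{-1}\le D_t. \qedhere
\]
\end{proof}

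\begin{proof}[Proof of Lemma \ref{lem:split}]
Let $h=t^{1/(a+1)}$. Using the first entry of the minimum in \eqref{eq:D} when $\lambda_i<h$, and the second otherwise, we see that $\|D_t\|\le c^2h^{-a}$.

Write $m_0-\true=\Sigma f+z$, where $\Sigma f$ consists of the finitely many modes with $\lambda_i\ge h$ and $z$ of the others. Since $0\le s\le a+2$, comparison of coefficients and \eqref{eq:link} give
\[
\|z\|\le h^{\frac s2}\rho,\qquad
\|Az\|\le c\,h^{\frac{s+a}2}\rho,\qquad
\|\Sigma^{-a/2}f\|\le h^{\frac{s-a-2}2}\rho .
\]
With $M=(I-GA)\Sigma$ we have
\[
(I-GA)(m_0-\true)=Mf+z-GAz .
\]
By \eqref{eq:hyp}, $0\le M\le tD_t$ and $\|G\|^2\le2\|D_t\|$. Therefore
\begin{align*}
\|Mf\|^2&\le\|M\|\langle Mf,f\rangle\le t^2\,c^2h^{-a}\,c^2\|\Sigma^{-a/2}f\|^2\le c^4h^s\rho^2,\\
\|GAz\|^2&\le2c^2h^{-a}\,\|Az\|^2\le2c^4h^s\rho^2 .
\end{align*}
The three norms add up to at most $(c^2+1+\sqrt2\,c^2)h^{s/2}\rho\le4c^2h^{s/2}\rho$.
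\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Kbias}]
By \eqref{eq:two} and Lemma \ref{lem:major}, $G_t$ satisfies \eqref{eq:hyp}, so Lemma \ref{lem:split} gives the first bound.

Under Assumption \ref{as:2}, $B^*B$ has eigenvalues $\mu_i=\lambda_i\kappa_i^2\ge c^{-2}i^{-\omega}$. The operator $I-G_tA$ is diagonal and, since $0\le\beta/\omega\le1$, its entries satisfy
\[
\frac{t}{t+\mu_i}\le\Big(\frac t{\mu_i}\Big)^{\beta/\omega}\le(c^2t)^{\beta/\omega}\,i^{\beta}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Kvar}]
By \eqref{eq:two}, Lemma \ref{lem:major} and \eqref{eq:D},
\[
\E\|J_2\|^2=\delta^2\tr(G_tG_t^*)\le\delta^2\tr D_t\le\frac{\delta^2}t\tr\Sigma .
\]
Under Assumption \ref{as:2}, put $L=t^{-1/\omega}$. Then
\[
\tr D_t\le c^2\sum_{i\le L}i^{2p}+L^{\omega}\sum_{i>L}i^{-1-2\epsilon}
\le\Big(c^2+1+\frac1{2\epsilon}\Big)L^{1+2p}.
\]
Here the first term of the tail sum is at most $L^{-2\epsilon}$, and the rest is at most $\int_L^\infty x^{-1-2\epsilon}\,dx$.
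\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:3bias}]
Let $t=1/\sigma_n$, and define
\[
r(\mu)=\prod_{j=1}^n\frac{\alpha_j}{\alpha_j+\mu},\qquad
g(\mu)=\frac{1-r(\mu)}{\mu},\qquad
G=\Sigma^{1/2}g(B^*B)B^*,
\]
with $g(0)=\sigma_n$. Since $(\alpha_jI+B^*B)B^*=B^*(\alpha_jI+BB^*)$, we have $\K_j=G_{\alpha_j}$, and so
\begin{equation}\label{eq:step}
(I-\K_jA)\Sigma^{1/2}=\Sigma^{1/2}\alpha_j(\alpha_jI+B^*B)^{-1}.
\end{equation}
If we display the dependence of $g$ on $n$, then $g_0=0$ and $g_n=(\alpha_ng_{n-1}+1)/(\alpha_n+\mu)$. Induction thus shows that, for constant data $y$, the iteration \eqref{eq:3DVAR} returns
\begin{equation}\label{eq:const}
\zeta_n=m_0+G(y-Am_0).
\end{equation}
In both data models $\E\zeta_n$ is the iterate for the constant data $A\true$. Hence $I_1=(I-GA)(m_0-\true)$.

The inequalities $\prod(1+x_j)\ge1+\sum x_j$ for $x_j\ge0$, and $\prod(1-x_j)\ge1-\sum x_j$ for $x_j\in[0,1]$, give
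\[
1-\frac\mu t\le r(\mu)\le\frac t{t+\mu}.
\]
So both $\mu g$ and $tg$ lie in $[0,1]$, which implies $t\mu g^2\le1$ and $(t+\mu)\mu g^2\le2$. Consequently
\begin{equation}\label{eq:G}
\begin{gathered}
0\le(I-GA)\Sigma=\Sigma^{1/2}r(B^*B)\Sigma^{1/2}\le t\Gamma_t,\\
GG^*\le2\Gamma_t,\qquad GG^*\le\Sigma/t .
\end{gathered}
\end{equation}
Lemmas \ref{lem:major} and \ref{lem:split} now give the first bound.

Under Assumption \ref{as:2} with $\alpha_j\equiv\alpha$, the operator $I-GA$ is diagonal with entries $r(\mu_i)$, where $\mu_i\ge c^{-2}i^{-\omega}$ as before. Let $k=\max\{1,\beta/\omega\}$. For $n\ge k$, Bernoulli's inequality gives $(1+\mu/\alpha)^{n/k}\ge1+\mu/(kt)$, so that
\[
r(\mu_i)\le\Big(1+\frac{\mu_i}{kt}\Big)^{-\beta/\omega}\le(kc^2t)^{\beta/\omega}\,i^\beta .
\]
For $n<k$ it is enough to note that $\|I_1\|\le\rho$ and $t\ge\alpha/k$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:3var}]
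In Data Model 2, \eqref{eq:const} gives $I_2=G\eta$, and the last inequality of \eqref{eq:G} proves the claim.

In Data Model 1, let $V_j$ be the covariance of $\zeta_j$ and put $T_j=I-\K_jA$. Then $V_0=0$ and, by independence, $V_j=T_jV_{j-1}T_j^*+\gamma^2\K_j\K_j^*$. From \eqref{eq:step} and $\K_j=G_{\alpha_j}$ we get the Joseph identity
\[
T_j\Sigma T_j^*+\alpha_j\K_j\K_j^*=\alpha_j\Gamma_{\alpha_j}\le\Sigma .
\]
Since $\alpha_*\le\alpha_j$ for $j\le n$, the inequality $V_{j-1}\le\frac{\gamma^2}{\alpha_*}\Sigma$ implies
\[
V_j\le\frac{\gamma^2}{\alpha_*}\,\alpha_j\Gamma_{\alpha_j}\le\frac{\gamma^2}{\alpha_*}\Sigma .
\]
By induction this holds for $j=n$, and taking traces gives the general bound. If $\alpha_j\equiv\alpha$, the first inequality reads $V_n\le\gamma^2\Gamma_\alpha\le\gamma^2D_\alpha$, and the trace of $D_\alpha$ is bounded in Lemma \ref{lem:Kvar}.
\end{proof}

\end{document}
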